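\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gbar}{\overline{\Gamma}}
\newcommand{\di}{\partial_{\mathrm i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lev}{lev}

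\title[Convex projective manifolds and geometrical finiteness]{Relatively hyperbolic convex projective manifolds are extended geometrically finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the fundamental group of a compact manifold is hyperbolic relative to its boundary groups, then every properly convex projective structure on the interior has extended geometrically finite (EGF) holonomy. No assumption on the geometry of the ends is needed. For a finite-volume hyperbolic $n$-manifold, every discrete faithful representation into $\PGL(n+1,\R)$ preserving a properly convex domain is EGF, and so is every irreducible limit of such representations. Conversely, after composition with a fixed linear representation, every EGF representation into a semisimple Lie group acts on a convex set, cocompactly away from convex peripheral regions.
\end{abstract}

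\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

By a theorem of Benoist \cite{Ben}, the fundamental group of a closed convex projective manifold controls its dynamics. If the group is word-hyperbolic, then the universal cover is strictly convex and the holonomy is Anosov. Danciger--Gu\'eritaud--Kassel \cite{DGK} and Zimmer \cite{Zim} proved a converse: up to composition with a linear representation, every Anosov representation comes from convex projective geometry.

Weisman \cite{W1} introduced \emph{extended geometrically finite} (EGF) representations as a counterpart of Anosov representations for relatively hyperbolic groups with arbitrary peripheral subgroups, and proved a stability theorem for them. Many of the motivating examples are convex projective manifolds with ends. These have been shown to be EGF one family at a time, and \cite[Remark 1.8]{W1} points out that a general theorem is missing. There are two difficulties. The ends of a convex projective manifold have no normal form. Moreover, the definition of EGF involves open sets of flags, which extend beyond the convex domain to places where convexity gives no control.

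In this paper we prove the relative versions of both Benoist's theorem and its converse. Relative hyperbolicity of the group, together with a purely topological condition on the ends, forces the holonomy to be EGF. In the other direction, all EGF representations arise from convex projective geometry.

\subsection{Main definitions}

All relatively hyperbolic pairs $(\Gamma,\HH)$ in this paper are non-elementary, and $\Gamma$ and the members of $\HH$ are finitely generated. We write $Z$ for the Bowditch boundary and $\Gbar=\Gamma\sqcup Z$ for the usual compactification.

The letter $G$ denotes either a connected semisimple Lie group with finite center and no compact factor, or $\PGL(V)$ for a real vector space $V$ of dimension at least $3$. We fix a proper parabolic subgroup $P$ which is conjugate to its opposite, and set $\F=G/P$. For $\PGL(V)$, the space $\F$ always consists of pairs formed by a line and a hyperplane containing it.

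\begin{definition}[{\cite[Definitions 1.2 and 1.3]{W1}}]\label{def:egf}
A representation $\rho:\Gamma\to G$ is \emph{EGF} if there are a compact invariant set $\Lambda\subset\F$, a continuous equivariant surjection $\phi:\Lambda\to Z$, and open sets $C_z\subset\F$ for $z\in Z$, such that flags in distinct fibers of $\phi$ are opposite and:
\begin{enumerate}[(C1)]
\item for each compact $K\subset Z$, the set $\bigcap_{z\in K}C_z$ contains a neighborhood of $\phi^{-1}(Z-K)$;
\item if $\gamma_n^{\pm1}\to z_\pm\in Z$, then each compact subset of $C_{z_-}$ is eventually mapped by $\rho(\gamma_n)$ into any given neighborhood of $\phi^{-1}(z_+)$.
\end{enumerate}
\end{definition}

Now let $\rho:\Gamma\to\PGL(V)$ have discrete image and finite kernel, and suppose that it preserves a properly convex open set $\Omega\subset\P(V)$. Let $\C\subset\Omega$ be nonempty, closed, convex and invariant. The \emph{ideal boundary} of a closed subset $B$ of $\Omega$ is $\di B=\overline B\cap\partial\Omega$.

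\begin{definition}
The set $\C$ is \emph{full} if $\di\C$ is a union of open faces of $\overline\Omega$. It is \emph{cocompact relative to $\HH$} if, for some compact $K\subset\C$, the stabilizer of each component of $\C-\Gamma K$ is contained in a member of $\HH$.
\end{definition}

The domain $\Omega$ itself is always full. The next definition makes no reference to relative hyperbolicity.

\begin{definition}\label{def:gf}
Suppose that $\C$ has nonempty interior. The action on $\C$ is \emph{geometrically finite} if there is an invariant, locally finite family of closed convex subsets of $\C$, called \emph{cusps}, with infinite finitely generated stabilizers, such that:
\begin{enumerate}[(G1)]
\item for some compact $K\subset\C$, the set $\Gamma K$ contains every point of $\C$ lying in no cusp, and contains the frontier in $\C$ of every cusp;
\item distinct cusps have disjoint ideal boundaries;
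\item every nontrivial segment in $\di\C$ lies in the ideal boundary of a cusp.
\end{enumerate}
To exclude elementary actions, we also require that at least three points remain when the ideal boundary of each cusp in $\di\C$ is collapsed to a point.
\end{definition}

A cusp in this sense may be a horoball, a funnel, or a neighborhood of a flat. Distinct cusps may meet in a compact set.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $(\Gamma,\HH)$ be a relatively hyperbolic pair, and let $\rho$, $\Omega$ and $\C$ be as above. If $\C$ is full and cocompact relative to $\HH$, then $\rho$ is EGF. Moreover, there is a continuous equivariant surjection $\di\C\to Z$ which is constant on segments, and whose fiber over each conical limit point is a single extreme point of $\overline\Omega$.
\end{theorem}

Taking $\C=\Omega$ and removing a collar of the boundary gives the following.

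\begin{cor}\label{cor:tame}
Let $N$ be a compact manifold with boundary. Suppose that $(\pi_1N,\HH)$ is a relatively hyperbolic pair, and that the image of the fundamental group of each boundary component lies in a member of $\HH$. Then the holonomy of every properly convex projective structure on the interior of $N$ is EGF.
\end{cor}

When $\Gamma$ is large enough compared with the dimension, the hypothesis on the ends is automatic.

\begin{theorem}\label{thm:algebraic}
Let $N$ be a compact smooth aspherical manifold of dimension $n\ge3$ whose boundary components are aspherical and $\pi_1$-injective. Suppose that $(\Gamma=\pi_1N,\HH)$ is a relatively hyperbolic pair, and that $S\mapsto\Stab(S)$ is a bijection from the boundary components of $\widetilde N$ to $\HH$. Then every discrete faithful representation $\Gamma\to\PGL(n+1,\R)$ preserving a properly convex domain is EGF. So is every irreducible limit of such representations.
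\end{theorem}

For example, $N$ may be the compact core of any finite-volume hyperbolic $n$-manifold. We turn next to the converse.

\begin{theorem}\label{thm:char}
Let $\Gamma$ be finitely generated, and let $\rho:\Gamma\to\PGL(V)$ be a representation.
\begin{enumerate}
\item If $\Gamma$ acts geometrically finitely on some $\C\subset\Omega$, then $\Gamma$ is hyperbolic relative to the stabilizers of the cusps, and $\rho$ is EGF.
\item If $(\Gamma,\HH)$ is a relatively hyperbolic pair, and $\rho$ is EGF and preserves some properly convex domain, then $\Gamma$ acts geometrically finitely on some $\C\subset\Omega$, with $\HH$ as the set of cusp stabilizers.
\end{enumerate}
\end{theorem}

The invariant convex domain can always be arranged. The class of \emph{adapted} representations in the next statement is defined in Section~\ref{sec:adapted}. It includes all symmetric powers of the standard representation of $\PGL(V)$.

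\begin{theorem}\label{thm:general}
Let $(\Gamma,\HH)$ be a relatively hyperbolic pair, and let $\tau$ be a representation of $G$ adapted to $P$, of dimension at least $3$. Then $\rho:\Gamma\to G$ is EGF if and only if $\tau\circ\rho$ is EGF. For a suitable $\tau$ depending only on $(G,P)$, this holds if and only if $\tau\circ\rho$ has a geometrically finite action whose cusp stabilizers are the members of $\HH$.
\end{theorem}

\begin{remark}
Fullness cannot be omitted from Theorem~\ref{thm:main}. Let a cocompact lattice of $\mathrm{SO}_0(2,1)$ act diagonally on $\R^3\oplus\R^3$. It preserves the product of two light cones, and acts cocompactly on the diagonal copy of $\mathbb H^2$. All singular values are repeated, so by Theorem~\ref{thm:criterion} below this representation is not EGF for $\HH=\emptyset$.
\end{remark}

These results identify the geometric meaning of the EGF condition. They do not determine which deformations are peripherally stable. Nor do they settle the harder question of whether stable representations must be geometrically finite.

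\subsection{Comparison with earlier work}

For $\HH=\emptyset$ our theorems are due to Benoist, Danciger--Gu\'eritaud--Kassel and Zimmer. For convex cocompact relatively hyperbolic groups, the map to the Bowditch boundary was constructed by Weisman \cite{W3} and Islam--Zimmer \cite{IZ}, and the EGF property was proved in \cite{W2}. That paper also treats small deformations of finite-volume strictly convex manifolds, and symmetric powers of convex cocompact representations with virtually abelian peripheral subgroups. Blayac--Viaggi \cite{BV} proved that their examples are EGF. Flamm--Tholozan--Wang--Zhang \cite{FTWZ} did the same for positive representations of surface groups. For relatively Anosov groups, a convex projective description has been announced by Fl\'echelles--Islam--Zhu (see \cite{BM}), and Wang--Yao--Zhang \cite{WYZ} study geometrical finiteness in paracomplex hyperbolic space.

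When the boundary components of $N$ are covered by tori, Cooper--Tillmann \cite{CT} showed that the representations in Theorem~\ref{thm:algebraic} form a closed set and are holonomies of structures on the interior of $N$. In that case the new conclusion is that they are all EGF.

Several ingredients of the proofs are borrowed. The function $\lev$ of Section~\ref{sec:rh} comes from Gerasimov's construction of Floyd maps \cite{Ger}, and Lemma~\ref{lem:visibility} is a version of Karlsson's lemma \cite{Kar}. Limits of rescaled projective maps are used as in \cite{IZ}. Section~\ref{sec:ends} is an elementary form of the coarse Alexander duality of Kapovich--Kleiner \cite{KK}. The domain in Section~\ref{sec:converse} is modeled on the maximal domain of \cite{DGK}.

\subsection{Outline of the paper}

Sections~\ref{sec:rh} and~\ref{sec:background} contain background. In Section~\ref{sec:criterion} we show how to build the open sets $C_z$ from information about limits of matrices. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, Theorem~\ref{thm:algebraic} in Section~\ref{sec:ends}, and Theorems~\ref{thm:char} and~\ref{thm:general} in Section~\ref{sec:gf}.

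\section{Relative hyperbolicity}\label{sec:rh}

Fix a relatively hyperbolic pair $(\Gamma,\HH)$, a word length $|\cdot|$, and a metric $d$ inducing the topology of $\Gbar$. We use the following standard facts; see \cite{Bow, Ger} and \cite[Section 2]{W1}.
\begin{enumerate}[(R1)]
\item If $\gamma_n^{\pm1}\to z_\pm\in Z$, then $\gamma_n$ converges to the constant $z_+$ uniformly on compact subsets of $\Gbar-\{z_-\}$. The set $\Gamma$ is discrete and dense in $\Gbar$.
\item The action on pairs of distinct points of $Z$ is cocompact.
\item Every point of $Z$ is conical or parabolic. A point $z$ is conical if and only if there is a sequence $\gamma_n\to z$ with $\inf d(\gamma_n^{-1}z,\gamma_n^{-1})>0$.
\item The parabolic points have a finite set $\Pi$ of orbit representatives. The stabilizer $\Gamma_p$ of a parabolic point $p$ accumulates only at $p$, and acts cocompactly on $\Gbar-\{p\}$.
\end{enumerate}
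We also use Yaman's theorem \cite{Yam}. Suppose that a finitely generated group acts as a convergence group on a perfect compact metrizable space, and that every point is either conical or bounded parabolic with finitely generated stabilizer. Then the group is hyperbolic relative to the parabolic stabilizers, and the space is its Bowditch boundary.

For the rest of the paper we fix $0<\delta<\operatorname{diam}(Z)/2$ with two properties. First, any two distinct points of $\Gbar$ have translates, by a common element, at distance greater than $\delta$. This is possible by (R2), because the identity is isolated in $\Gbar$. Second, for $p\in\Pi$, each $\Gamma_p$-orbit in $\Gbar-\{p\}$ contains a point at distance greater than $\delta$ from $p$.

\begin{lem}\label{lem:null}
If $s$ is an element of $\Gamma$ or a parabolic point, then $d(\gamma,\gamma s)\to0$ as $\gamma\to\infty$ in $\Gamma$.
\end{lem}

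\begin{proof}
For $s\in\Gamma$ this follows from (R1). Let $s$ be parabolic and $\gamma_n\to\infty$. Write $\gamma_n=g_nh_n$, where $h_n\in\Gamma_s$ and $g_n^{-1}$ stays in a compact subset of $\Gbar-\{s\}$. We may pass to subsequences. If $g_n$ is constant, then $h_n\to s$ and the claim follows. Otherwise $g_n^{\pm1}\to z_\pm$ with $z_-\ne s$. The compact set $\Gamma_s\cup\{s\}$ misses $z_-$, so $g_nh_n$ and $g_ns=\gamma_ns$ both tend to $z_+$.
\end{proof}

The \emph{level} of a pair $a,b\in\Gbar$ is
\[
\lev(a,b)=\min\{|g|: d(ga,gb)>\delta\},
\]
with $\lev(a,a)=\infty$. The level is upper semicontinuous on distinct pairs, so it is bounded on $\{d\ge\eta\}$ for every $\eta>0$.

\begin{lem}\label{lem:level}
There is $k$ such that $\lev(a,c)\ge\min\{\lev(a,b),\lev(b,c)\}-k$ for all $a,b,c\in\Gbar$. For each $s$ as in Lemma~\ref{lem:null}, there is $k_s$ such that $\lev(\gamma,\gamma s)\ge|\gamma|-k_s$ for all $\gamma\in\Gamma$.
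\end{lem}

\begin{proof}
Let $k$ bound the level on $\{d\ge\delta/2\}$. If $d(ga,gc)>\delta$, then one of the pairs $(ga,gb)$ and $(gb,gc)$ has level at most $k$. This proves the first claim. For the second, if $d(g\gamma,g\gamma s)>\delta$, then $g\gamma$ lies in a finite set by Lemma~\ref{lem:null}.
\end{proof}

\section{Flag manifolds and convex domains}\label{sec:background}

\subsection{Adapted representations}\label{sec:adapted}

A representation $\tau:G\to\PGL(V)$ is \emph{adapted to $P$} if there are equivariant analytic maps $\iota:\F\to\P(V)$ and $\iota^*:\F\to\P(V^*)$ such that:
\begin{itemize}
\item their images span $V$ and $V^*$, and $(\iota,\iota^*)$ is injective;
\item flags $\xi$ and $\eta$ are opposite exactly when $\langle\iota^*\xi,\iota\eta\rangle\ne0$ and $\langle\iota^*\eta,\iota\xi\rangle\ne0$.
\end{itemize}
Since $\F$ is connected, the image of any nonempty open subset of $\F$ also spans.

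The standard representation of $\PGL(V)$ is adapted. Irreducible adapted representations exist for every $(G,P)$; see \cite{GGKW} or \cite[Section 7.2]{W1}. If $\tau$ is one of them, then so is its $k$th Cartan power, which is the span in $\Sym^kV$ of the vectors $(\iota\xi)^k$. For $k=2$ this representation preserves a properly convex domain, namely the interior of the convex hull of the squares $(\iota\xi)^2$.

We need two facts from \cite[Section 4]{W1}. An EGF representation is discrete with finite kernel. Also, the data in Definition~\ref{def:egf} can be chosen so that $\phi^{-1}(z)$ is a single flag for every conical point $z$ \cite[Proposition 4.15]{W1}.

\subsection{Convex domains}

The Hilbert metric $d_\Omega$ on a properly convex domain $\Omega$ is proper and invariant, and segments are geodesics for it. It dominates a multiple of the Euclidean metric in any affine chart containing $\overline\Omega$. We lift automorphisms of $\Omega$ to linear maps of determinant $\pm1$ preserving a chosen cone over $\Omega$. Recall the following.
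\begin{enumerate}[(H1)]
\item If $y_n\to x$ and $y_n'\to x'$ with $x,x'\in\partial\Omega$, and $d_\Omega(y_n,y_n')$ is bounded, then $x$ and $x'$ lie in the same open face.
\item A nonzero linear map preserving the closed cone does not vanish at any point of the open cone. Hence $\|gv\|\ge c_v\|g\|$ for all automorphisms $g$, whenever $v$ lies in the open cone.
\item If $g_n$ is a divergent sequence of automorphisms with $g_n/\|g_n\|\to A$, and $g_n^{-1}y\to x$ for some $y\in\Omega$, then $A$ vanishes on $x$.
\end{enumerate}
For (H3), note that if $v$ lifts $y$, then $g_n/\|g_n\|$ sends the unit vector along $g_n^{-1}v$ to $v/(\|g_n\|\,\|g_n^{-1}v\|)$, which tends to $0$ by (H2).

\section{A criterion for EGF representations}\label{sec:criterion}

Fix a Euclidean norm on $V$ and a representation $\pi:\Gamma\to\PGL(V)$. A \emph{limit} of $\pi$ is an endomorphism $A$ which is the limit of norm-one representatives of $\pi(\gamma_n)$, for a sequence with $\gamma_n^{\pm1}\to z_\pm\in Z$. We regard the \emph{target} $t(A)=z_+$ and the \emph{source} $s(A)=z_-$ as part of the data. The limits then form a compact subset of $Z\times Z\times\End(V)$, and every point of $Z$ is a target.

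\begin{definition}
The representation $\pi$ is \emph{separated} if:
\begin{enumerate}[(S1)]
\item $BA\ne0$ for all limits $A$ and $B$ with $s(B)\ne t(A)$;
\item every limit whose target is conical has rank one.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $\tau$ be adapted to $P$. A representation $\rho:\Gamma\to G$ is EGF if and only if $\pi=\tau\circ\rho$ is separated. In that case, all limits with a given conical target have the same image.
\end{theorem}

\begin{proof}[Proof of the ``only if'' part and the last assertion]
Choose data as in Definition~\ref{def:egf} with singleton fibers over conical points. Let $A$ be a limit. By (C2), for each $\xi\in C_{s(A)}$, either $A$ vanishes on $\iota\xi$ or $A(\iota\xi)\in\iota\phi^{-1}(t(A))$. The lines $\iota\xi$ span $V$, so the second case occurs. If $t(A)$ is conical, then the image of $A$ is the line $\iota\phi^{-1}(t(A))$.

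Apply the same reasoning to $\iota^*$ and the inverse of a sequence defining a limit $B$. We obtain a functional $\psi$ with $[\psi\circ B]\in\iota^*\phi^{-1}(s(B))$. If $s(B)\ne t(A)$, the two fibers are opposite. Hence $\psi\circ BA\ne0$.
\end{proof}

For the rest of this section we assume that $\pi$ is separated.

\subsection{Contraction along chains}

Suppose that $A$ and $A'$ are limits defined by sequences $\gamma_n$ and $\gamma_n'$, and that $s(A)\ne t(A')$. By (S1) and (R1), the sequence $\gamma_n\gamma_n'$ defines the limit $AA'/\|AA'\|$. Its target is $t(A)$ and its source is $s(A')$.

Call $A_1,\dots,A_m$ a \emph{chain} if $d(s(A_i),t(A_{i+1}))\ge\delta$ for each $i$. The normalized product of a chain is again a limit. By compactness there is $0<c\le1$ such that, whenever the product $A_1\cdots A_m$ of a chain is cut into two factors $Q$ and $Q'$,
\begin{equation}\label{eq:super}
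\|QQ'\|\ge c\,\|Q\|\,\|Q'\|.
\end{equation}
Let $r(Q)=\sigma_2(Q)/\sigma_1(Q)$ be the ratio of the two largest singular values. Since $\sigma_1\sigma_2=\|\wedge^2\cdot\|$ is submultiplicative, \eqref{eq:super} gives
\begin{equation}\label{eq:ratio}
r(QQ')\le c^{-2}\,r(Q)\,r(Q').
\end{equation}

\begin{lem}\label{lem:contraction}
There are $C>0$ and $\theta<1$ such that $r(A_1\cdots A_m)\le C\theta^m$ for every chain.
\end{lem}

\begin{proof}
By \eqref{eq:ratio}, it suffices to find one $m$ such that $r\le c^2/2$ for all chains of length $m$. Suppose there is none. By \eqref{eq:ratio}, every initial subchain of a counterexample has $r\ge\eta:=c^4/2$. Compactness then gives an infinite chain with $r(A_1\cdots A_m)\ge\eta$ for all $m$.

Let $U_i^+$ and $U_i^-$ be the open $\delta/4$-balls in $\Gbar$ about $t(A_i)$ and $s(A_i)$. Using (R1), choose $h_i\in\Gamma$ and norm-one representatives $M_i$ of $\pi(h_i)$ such that
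\[
h_i^{\pm1}\in U_i^\pm,\qquad h_i^{\pm1}(\Gbar-U_i^\mp)\subset U_i^\pm,\qquad \|M_i-A_i\|\le\frac{\eta}{4}\Big(\frac c2\Big)^i .
\]
We also choose the $h_i$ so long that $g_m=h_1\cdots h_m$ tends to infinity. Let $z$ be an accumulation point of $(g_m)$. For $m>i$ we have $h_{i+1}\cdots h_m\in U^+_{i+1}$, so $g_i^{-1}z\in\overline{U_{i+1}^+}$. Similarly $g_i^{-1}\in U_i^-$. Thus $d(g_i^{-1}z,g_i^{-1})\ge\delta/2$ for all $i$, and $z$ is conical.

On the other hand, \eqref{eq:super} gives $\|A_{i+1}\cdots A_m\|\le c^{-i}\|A_1\cdots A_m\|$. Replacing the factors one at a time,
\[
\|M_1\cdots M_m-A_1\cdots A_m\|\le\sum_{i\le m}\|M_i-A_i\|\,\|A_{i+1}\cdots A_m\|\le\frac\eta4\|A_1\cdots A_m\|.
\]
So $r(\pi(g_m))\ge\eta/2$ for all $m$. A subsequence of $(g_m)$ therefore defines a limit of rank at least two with target $z$, contradicting (S2).
\end{proof}

\subsection{The action of limits on flags}

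Let $\Gamma$ act on $\End(V)$ by conjugation. Embed $\F$ in $\P(\End V)$ by $j(\xi)=\iota\xi\otimes\iota^*\xi$. Two flags are opposite exactly when their images pair nontrivially under the invariant form $\operatorname{tr}(XY)$. We give $\F$ the metric $\angle$ induced by the sine of the angle between lines.

In the rest of this section, the letter $T$ denotes a limit of this conjugation representation. It has the form $T(X)=AXB$, where $A$ and $B$ are limits of $\pi$ along $\gamma_n$ and $\gamma_n^{-1}$. The adjoint $T^\dagger$ for the trace form is the limit along $\gamma_n^{-1}$. For a chain $T_1,\dots,T_m$, both $A_1,\dots,A_m$ and $B_m,\dots,B_1$ are chains. Hence (S1) and the conclusion of Lemma~\ref{lem:contraction} hold for the limits $T$.

If $T$ does not vanish on $j(\xi)$, we say that $T$ is \emph{defined} at $\xi$. There is then a flag $T\xi$ with $j(T\xi)=Tj(\xi)$, and $\rho(\gamma_n)\xi_n\to T\xi$ whenever $\xi_n\to\xi$. Each $T$ is defined on a dense open subset of $\F$. In particular, if $T$ has rank one, its image is $j(\xi)$ for some flag $\xi$. Set
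\[
Y^0=\{(\xi,t(T)) : T\text{ is a limit of rank one with image } j(\xi)\}\subset\F\times Z .
\]
This set is compact and $\Gamma$-invariant.

\begin{lem}\label{lem:core}
The set $Y^0$ has the following properties.
\begin{enumerate}
\item It projects onto $Z$.
\item If $(\xi,z),(\xi',z')\in Y^0$ and $z\ne z'$, then $\xi$ and $\xi'$ are opposite.
\item There are $r_0,L>0$ with the following property. Let $(\xi,z)\in Y^0$, and let $T$ be a limit with $d(s(T),z)\ge\delta$. Then $(T\xi,t(T))\in Y^0$, and $T$ is defined and $Lr(T)$-Lipschitz on the $r_0$-ball about $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\delta<\operatorname{diam}(Z)/2$, there is an infinite chain whose first term has any prescribed target. By Lemma~\ref{lem:contraction}, its normalized products accumulate at a limit of rank one.

(2) Let $T$ and $T'$ be the corresponding rank-one limits. The source of $T'^\dagger$ is $z'$, so $T'^\dagger T\ne0$. This says that the images of $T$ and $T'$ are not orthogonal.

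(3) If $T'$ is the rank-one limit corresponding to $(\xi,z)$, then $TT'$ is nonzero and is a multiple of a rank-one limit with target $t(T)$. By compactness, there are $r_0,c_1>0$ such that $\|Tx\|\ge c_1$ for all unit vectors $x$ within angle $r_0$ of $j(\xi)$. For two such vectors,
\[
\angle(Tx,Ty)=\frac{\|Tx\wedge Ty\|}{\|Tx\|\,\|Ty\|}\le c_1^{-2}\,r(T)\,\angle(x,y).\qedhere
\]
\end{proof}

\subsection{Thickening the boundary set}

In general $Y^0$ is too small to satisfy (C2), because a peripheral subgroup can send flags near $Y^0$ to flags which accumulate outside $Y^0$. We enlarge it by allowing a small error before each limit is applied.

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:criterion}]
Fix $\eps>0$. A \emph{pseudo-orbit} starts from a point $(\xi_0,z_0)\in Y^0$. Given $(\xi_i,z_i)$, choose a flag $\xi_i'$ with $\angle(\xi_i,\xi_i')<\eps$ and a limit $T_{i+1}$ with $d(s(T_{i+1}),z_i)>\delta$, and set
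\[
(\xi_{i+1},z_{i+1})=(T_{i+1}\xi_i',\,t(T_{i+1})).
\]
Let $\eta_m=T_m\cdots T_1\xi_0$, so that $(\eta_m,z_m)\in Y^0$. Put $L'=LC\sum_{k\ge1}\theta^k$, and assume $(L'+1)\eps<r_0$.

We claim that every step is defined and that $\angle(\xi_m,\eta_m)\le L'\eps$. Suppose this holds for all $i<m$. Let $T_{m,i}$ be the normalized product $T_m\cdots T_{i+1}$, and let $T_{m,m}$ be the identity. For $i<m$, both $\xi_i$ and $\xi_i'$ lie in the $r_0$-ball about $\eta_i$. So Lemma~\ref{lem:core}(3) applies to $T_{i+1}$ and $T_{m,i}$ there, and $T_{m,i}\xi_i'=T_{m,i+1}\xi_{i+1}$. Telescoping gives
\[
\angle(\xi_m,\eta_m)\le\sum_{i<m}\angle(T_{m,i}\xi_i',T_{m,i}\xi_i)\le\sum_{i<m}LC\theta^{m-i}\eps\le L'\eps ,
\]
which proves the claim.

Let $Y$ be the closure of the set of all points $(\xi_m,z_m)$, $m\ge0$, on all pseudo-orbits. It is invariant, since composing the last limit on the left with an element of $\Gamma$ does not change its source. Write $Y_z$ and $Y_z^0$ for the fibers over $z$. By the claim, $Y_z$ lies in the closed $L'\eps$-neighborhood of $Y^0_z$. By Lemma~\ref{lem:core}(2) and compactness, we can take $\eps$ so small that $Y_z$ and $Y_{z'}$ are opposite whenever $d(z,z')\ge\delta$. By invariance, they are then opposite for all $z\ne z'$. No flag is opposite to itself, so $Y$ is the graph of a continuous equivariant surjection $\phi:\Lambda\to Z$ defined on a compact set $\Lambda\subset\F$.

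Let $N_\eps$ denote the open $\eps$-neighborhood in $\F$, and define
\[
C_z=\bigcup\big\{\rho(g)^{-1}N_\eps(Y_w) : g\in\Gamma,\ w\in Z,\ d(gz,w)>\delta\big\}.
\]

To check (C1), let $K\subset Z$ be compact and $w\notin K$. By compactness there is a finite set $E\subset\Gamma$ such that each $z\in K$ satisfies $d(gz,gw)>\delta$ for some $g\in E$. Then $\bigcap_{g\in E}\rho(g)^{-1}N_\eps(Y_{gw})$ is a neighborhood of $Y_w$ contained in $C_z$ for every $z\in K$.

To check (C2), let $\gamma_n^{\pm1}\to z_\pm$ and $\xi_n\to\xi\in C_{z_-}$. It suffices to show that a subsequence of $\rho(\gamma_n)\xi_n$ converges to a point of $Y_{z_+}$. There are $g\in\Gamma$ and a point $(\eta,w)$ of a pseudo-orbit with $\angle(\rho(g)\xi,\eta)<\eps$ and $d(gz_-,w)>\delta$. Along a subsequence, $\gamma_ng^{-1}$ defines a limit $T$ with source $gz_-$ and target $z_+$. The flag $\rho(g)\xi$ and the limit $T$ extend the pseudo-orbit by one step. Therefore $\rho(\gamma_n)\xi_n\to T(\rho(g)\xi)\in Y_{z_+}$.
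\end{proof}

\section{Convex sets with peripheral ends}\label{sec:main}

Let $\rho$, $\Omega$ and $\C$ be as in the introduction. We omit $\rho$ from the notation for the action, and fix $o\in\C$.

\subsection{Boundary projections}

A \emph{boundary projection} is a continuous equivariant map $\Phi:\di\C\to Z$ such that:
\begin{enumerate}[(P1)]
\item $\Phi$ is constant on each segment in $\di\C$;
\item if $\gamma_n\to z\in Z$ and $y\in\C$, then $\gamma_ny$ accumulates only in $\Phi^{-1}(z)$.
\end{enumerate}
By (P2), such a map is surjective.

\begin{prop}\label{prop:projection}
Suppose that there is a boundary projection whose fiber over each conical point is a single point. Suppose also that these points are extreme in $\overline\Omega$, or that $\C$ has nonempty interior. Then $\rho$ is EGF.
\end{prop}

\begin{proof}
We check that $\rho$ is separated. Let $A$ and $B$ be limits with $s(B)\ne t(A)$, and let $B$ be defined by a sequence $\gamma_n$. By (H2), the point $x=Ao$ is defined. Let $x'$ be an accumulation point of $\gamma_n^{-1}o$. By (P2) we have $\Phi(x)=t(A)$ and $\Phi(x')=s(B)$. By (P1), the open segment between $x$ and $x'$ lies in $\Omega$. The map $B$ vanishes on $x'$ by (H3), and vanishes at no point of $\Omega$. So it does not vanish on $x$, and (S1) follows.

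If $t(A)$ is conical, then $A(\C)=\{x\}$ by (P2). By (H1), $A(\Omega)$ lies in the open face of $x$. Under either hypothesis, $A$ has rank one. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Visibility}

Now assume that $\C$ is cocompact relative to $\HH$, and let $K$ be the compact set in the definition. For one component of $\C-\Gamma K$ in each orbit, choose a parabolic point fixed by its stabilizer. This gives an equivariant, locally constant map $y\mapsto p(y)$ from $\C-\Gamma K$ to the set of parabolic points.

Let $R=1+\max_{y\in K}d_\Omega(o,y)$. The \emph{labels} of a point $y\in\C$ are the following points of $\Gbar$:
\begin{itemize}
\item all $\gamma\in\Gamma$ with $d_\Omega(\gamma o,y)\le R$;
\item the point $p(y)$, provided that $d_\Omega(y,\Gamma K)\ge1$.
\end{itemize}
Every point has a label, and the set of labels depends equivariantly on $y$.

\begin{lem}\label{lem:visibility}
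There are $c,C>0$ such that, for all $y,y'\in\C$ and all labels $a$ of $y$ and $a'$ of $y'$,
\[
\lev(a,a')\ge c\,d_\Omega(o,[y,y'])-C .
\]
In particular, for each $\eta>0$ there is a ball about $o$ which meets $[y,y']$ whenever $d(a,a')\ge\eta$.
\end{lem}

\begin{proof}
Suppose first that $d_\Omega(y,y')\le1/2$. If both labels are parabolic points, then $[y,y']$ misses $\Gamma K$, so $a=a'$. Otherwise, by symmetry, we may assume $a=\gamma\in\Gamma$. Then $a'=\gamma s$, where $s$ lies in a fixed finite set of group elements and parabolic points. This is because the action is proper, and because $p(\cdot)$ takes finitely many values on the compact set
\[
\{x\in\C : d_\Omega(x,o)\le R+1,\ d_\Omega(x,\Gamma K)\ge1\}.
\]
The length $|\gamma|$ is at least a fixed positive multiple of $d_\Omega(o,\gamma o)$. So Lemma~\ref{lem:level} gives
\begin{equation}\label{eq:step}
\lev(a,a')\ge c_1d_\Omega(o,y)-C_1 .
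\end{equation}

In general, let $y_0$ be a point of $[y,y']$ closest to $o$, at distance $D$. Subdivide $[y_0,y']$ by points $y_0,\dots,y_m=y'$, with steps of length $1/2$ except for a last step of length at most $1/2$. Choose labels $a_i$ of $y_i$, with $a_m=a'$. Segments are geodesics, so for $i<m$,
\[
d_\Omega(o,y_i)\ge\max\{D,\ i/2-D\}\ge(D+i/2)/3 .
\]
By \eqref{eq:step}, the $i$th step $(a_{i-1},a_i)$ has level at least $c(D+i)-C_2$.

Group the steps into blocks, with block $l$ consisting of the indices $2^l\le i<2^{l+1}$. By Lemma~\ref{lem:level} and repeated halving, the endpoints of block $l$ have level at least $c(D+2^l)-C_2-kl$. Now join the blocks one at a time, starting from the last. Block $l$ takes part in at most $l+1$ of these joinings, so
\[
\lev(a_0,a')\ge\min_{l\ge0}\big(c(D+2^l)-C_2-k(2l+1)\big)\ge cD-C_3 .
\]
The same bound holds for $\lev(a_0,a)$, and one more application of Lemma~\ref{lem:level} gives the inequality. The last assertion holds because the level is bounded on $\{d\ge\eta\}$.
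\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y_n\in\C$ converge to $x\in\di\C$, and choose a label $a_n$ of each $y_n$. The segments $[y_n,y_m]$ leave every compact subset of $\Omega$ as $n,m\to\infty$. By Lemma~\ref{lem:visibility}, the sequence $(a_n)$ is Cauchy. Its limit lies in $Z$ and depends only on $x$; call it $\Phi(x)$. The map $\Phi$ is equivariant, and it is continuous by a diagonal argument.

If $[x,x']\subset\di\C$, $y_n\to x$ and $y_n'\to x'$, then the segments $[y_n,y_n']$ also leave every compact set. This gives (P1). If $a$ is a label of $y$, then $\gamma_na$ is a label of $\gamma_ny$, and $d(\gamma_n,\gamma_na)\to0$ by Lemma~\ref{lem:null}. This gives (P2).

Let $z$ be conical, and choose $\gamma_n\to z$ with $d(\gamma_n^{-1}z,\gamma_n^{-1})>\eta>0$. Let $x\in\Phi^{-1}(z)$. The element $\gamma_n^{-1}$ is a label of $\gamma_n^{-1}o$. The labels of points far along the ray $\gamma_n^{-1}[o,x)$ approach $\gamma_n^{-1}z$. By Lemma~\ref{lem:visibility}, this ray meets a fixed ball about $o$. In other words, the ray $[o,x)$ passes within a bounded distance of every $\gamma_no$.

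This holds for every $x\in\Phi^{-1}(z)$, so by (H1) the fiber lies in a single open face. By fullness and (P1), it is equal to that face. The fiber is compact, and a compact open face is an extreme point. Proposition~\ref{prop:projection} now shows that $\rho$ is EGF.
\end{proof}

\section{Ends of quotients of maximal dimension}\label{sec:ends}

Let $N$ be as in Theorem~\ref{thm:algebraic}. The group $\Gamma$ is torsion-free, so distinct members of $\HH$ intersect trivially.

\begin{prop}\label{prop:ends}
If $\Gamma$ acts properly and faithfully on a properly convex domain $\Omega\subset\P(\R^{n+1})$, then $\Omega$ is cocompact relative to $\HH$.
\end{prop}

\begin{proof}
All homology has coefficients in $\Z/2$. Lift a smooth homotopy equivalence $N\to\Omega/\Gamma$ to a proper equivariant map $f:\widetilde N\to\Omega$. Let $S$ be a boundary component of $\widetilde N$, with stabilizer $H$. Since $\Omega$ is simply connected, there is a locally constant function
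\[
w_S:\Omega-f(S)\to\Z/2,
\]
unique up to a constant, whose change along a path is the intersection number of the path with $f|_S$.

We first normalize $w_S$. It is invariant under a subgroup $H'\le H$ of index at most $2$. The manifold $X=\widetilde N/H'$ is homotopy equivalent to its compact boundary component $S/H'$, and its other boundary components are contractible. Since $n\ge3$, duality and the exact sequence of the triple $(X,\partial X,S/H')$ give
\[
H^1_c(X)\cong H_{n-1}(X,\partial X)=0 .
\]
So $X$ has one end, and $w_S\circ f$ is constant outside a bounded neighborhood of $S$. We take this constant to be $0$. The family $(w_S)$ is then equivariant.

At a given point, only finitely many of the $w_S$ are nonzero. Indeed, a path from that point to $f(x_0)$, for a fixed $x_0\in\widetilde N$, meets only finitely many of the sets $f(S)$, and $x_0$ is far from all but finitely many $S$. On $\Omega-f(\partial\widetilde N)$, the sum $\sum_Sw_S$ and the mod $2$ degree of $f$ change in the same way along paths. So their difference is constant. In particular, $\sum_Sw_S$ is equal to a constant $\kappa$ outside $f(\widetilde N)$.

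Choose a compact set $K$ with $f(\widetilde N)\subset\Gamma K$. Adding the relatively compact complementary components of its image in $\Omega/\Gamma$, we may assume that every component $U$ of $\Omega-\Gamma K$ is unbounded. By the normalization, $w_S$ vanishes at all points near $\Gamma K$ which are far from $f(S)$. So if $w_S=1$ on $U$, then the frontier of $U$ lies in a bounded neighborhood of $f(S)$. If this happened for two different components $S$, the frontier of $U$ would be bounded, because their stabilizers intersect trivially. Then $U$ would have bounded complement, which is absurd. Hence at most one $w_S$ is nonzero on $U$.

Suppose that $\kappa=0$. Then every $w_S$ vanishes outside $\Gamma K$, and so it vanishes outside a bounded neighborhood of $f(S)$. It descends to a compactly supported function on $\Omega/H$, which shows that $f_*[S/H]=0$ in $H_{n-1}(\Omega/H)$. This is impossible, since $S/H\to\Omega/H$ is a homotopy equivalence.

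Therefore $\kappa=1$. Each $U$ determines exactly one $S$ with $w_S=1$ on $U$, and $\Stab(U)\subset\Stab(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
The first assertion follows from Proposition~\ref{prop:ends} and Theorem~\ref{thm:main}. Let $\rho$ be an irreducible limit of such representations. The group $\Gamma$ has no nontrivial nilpotent normal subgroup, so limits of its discrete faithful linear representations are discrete and faithful \cite[Lemma 1.1]{GM}.

After passing to a subsequence, the invariant closed cones converge to a nonzero closed convex cone which lies in a half-space and is invariant under a lift of $\rho$. The span of this cone and its largest linear subspace are both invariant. By irreducibility, the cone has nonempty interior and contains no line. So the first assertion applies to $\rho$.
\end{proof}

\section{Geometrically finite actions}\label{sec:gf}

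\subsection{From convex geometry to EGF representations}

\begin{proof}[Proof of Theorem~\ref{thm:char}(1)]
For $x,x'\in\di\C$, write $x\sim x'$ if $x=x'$ or if both points lie in the ideal boundary of one cusp. This is an equivalence relation by (G2). By (G3), inequivalent points are joined by an open segment in $\C$, and points in a common open face are equivalent.

The relation is closed. Indeed, by local finiteness, a limit of segments lying in the closures of pairwise distinct cusps is contained in $\di\C$. So $Z'=\di\C/{\sim}$ is compact and metrizable. We check the hypotheses of Yaman's theorem for $Z'$.

\emph{The convergence property.} Given a divergent sequence $\gamma_n$, pass to a subsequence so that $\gamma_n/\|\gamma_n\|\to A$ and $\gamma_n^{\pm1}o\to x_\pm$. Let $x\not\sim x_-$, and let $y\in\C$ lie on the open segment $(x,x_-)$. By (H2) and (H3), $A$ is defined at $x$ and $Ax=Ay$. By (H1), $Ay\sim x_+$. So $\gamma_n$ converges to $[x_+]$ uniformly on compact subsets of $Z'-\{[x_-]\}$.

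\emph{Cusps give bounded parabolic points.} Let $B$ be a cusp. For a divergent sequence in $\Stab(B)$, both points $x_\pm$ lie in the class $\di B$, by (H1). So this class is a parabolic point, and its stabilizer is $\Stab(B)$.

The set $\Sigma=\{y\in\C: d_\Omega(y,B)=1\}$ lies within distance $1$ of the frontier of $B$. By (G1) and local finiteness, $\Sigma\subset\Stab(B)\Sigma_0$ for some compact $\Sigma_0\subset\Sigma$. A ray from $B$ to a point $x\in\di\C-\di B$ meets $\Sigma$, by (H1). So a translate of $x$ under $\Stab(B)$ is the endpoint of a segment which starts in $\overline B$ and meets $\Sigma_0$. The set of such endpoints in $\di\C$ is compact, and it misses $\di B$ because $B$ is convex. Hence the parabolic point is bounded.

\emph{All other points are conical.} Let $x$ lie in the ideal boundary of no cusp, and let $\ell$ be the unit-speed ray from $o$ to $x$. Call a time $u$ \emph{thick} if $d_\Omega(\ell(u),\Gamma K)\le1$. There are arbitrarily large thick times, since otherwise $\ell$ would eventually stay in one cusp.

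Given thick times $u_n\to\infty$, choose $\gamma_n$ so that $\gamma_n^{-1}\ell(u_n)$ is bounded. A subsequence of the rays $\gamma_n^{-1}\ell$ converges to a line in $\C$, with endpoints $\lim\gamma_n^{-1}x$ and $\lim\gamma_n^{-1}o$. If these endpoints are inequivalent for some choice, then $[x]$ is conical.

Otherwise every such line lies in a cusp. Then for each $D$ and every sufficiently large thick time $u$, the segment $\ell([u-D,u+D])$ lies within distance $1/2$ of some cusp $B$. By (H1), there is a first time $u'>u+D$ with $d_\Omega(\ell(u'),B)=1$. This time is thick, so $\ell([u'-D,u'+D])$ lies within distance $1/2$ of a cusp $B'$, and necessarily $B'\ne B$. Thus $\ell([u'-D,u'])$ lies within distance $1$ of both cusps. Translate $\ell(u')$ into a compact set and let $D\to\infty$. By local finiteness, we obtain a ray within distance $1$ of two distinct cusps. This contradicts (H1) and (G2).

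Every point of $Z'$ is now a limit point, and $Z'$ has at least three points, so it is perfect. By Yaman's theorem, $\Gamma$ is hyperbolic relative to the cusp stabilizers, with Bowditch boundary $Z'$. The quotient map satisfies (P1), and it satisfies (P2) by the proof of the convergence property. Its fibers over conical points are singletons. Proposition~\ref{prop:projection} completes the proof.
\end{proof}

\subsection{From EGF representations to convex geometry}\label{sec:converse}

We now prove Theorem~\ref{thm:char}(2). Let $\rho$ be EGF, and lift it so that it preserves an open cone $\mathcal O$ over a properly convex domain. We take all limits to be cone-preserving.

Choose closed balls $D\subset\mathcal O$ and $D^*\subset\mathcal O^*$, where $\mathcal O^*$ is the open dual cone, with centers $o$ and $o^*$. We work in the affine chart $\{o^*=1\}$, with Euclidean distance $\dist$. Let $X\subset\P(V)$ and $X^*\subset\P(V^*)$ be the closures of the orbits of $D$ and $D^*$. They are obtained by adding to these orbits the sets
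\[
X_z=\{Av: v\in D,\ t(A)=z\},\qquad X^*_z=\{\psi\circ A:\psi\in D^*,\ s(A)=z\},
\]
where $A$ ranges over limits. By (S1) and (H2),
\begin{equation}\label{eq:positive}
\psi(v)>0\quad\text{for all }\psi\in X^*_z\text{ and } v\in X_{z'}\text{ with }z\ne z'.
\end{equation}
By Theorem~\ref{thm:criterion}, $X_z$ is a single point when $z$ is conical. Define
\[
\Omega=\{v:\psi(v)>0\text{ for all }\psi\in X^*\},\qquad \C=\conv(X)\cap\Omega .
\]
The domain $\Omega$ is invariant, is bounded in our chart, and contains $\P(\mathcal O)$. The set $\C$ has nonempty interior.

By \eqref{eq:positive}, a convex combination of points of $X$ lies in $\Omega$ if it involves a point of $\Gamma D$, or points of two different sets $X_z$. So each point of $\di\C$ lies in $\conv(X_z)$ for exactly one $z$, and each segment in $\di\C$ lies in one such set. For $z\in Z$, put
\[
F_z=\conv\big(X_z\cup\{\gamma o:\gamma\in\Gamma,\ \gamma p=z\text{ for some }p\in\Pi\}\big).
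\]
The family $(F_z)$ is equivariant. Its graph is closed, by Lemma~\ref{lem:null} and the compactness of the set of limits. For $z\ne z'$, the sets $F_z\cap\partial\Omega$ and $F_{z'}$ are disjoint. So there is $\eps>0$ such that
\begin{equation}\label{eq:apart}
\dist(F_z\cap\partial\Omega,\,F_{z'})>\eps\quad\text{whenever } d(z,z')\ge\delta .
\end{equation}
Also, \eqref{eq:positive} and (H2) show that
\begin{equation}\label{eq:nonvanishing}
\text{a limit }A\text{ vanishes at no point of }F_z\text{ if }z\ne s(A).
\end{equation}

For a parabolic point $p$ and $v\in\overline\C$, set
\[
e_p(v)=\sup_{\gamma\in\Gamma}\dist(\gamma^{-1}v,F_{\gamma^{-1}p}),\qquad B_p=\{v\in\C: e_p(v)\le\eps\}.
\]
The sets $B_p$ are closed, convex and equivariant, and $B_p$ contains the nonempty set $F_p\cap\Omega$. They will be the cusps. The main point is that they contain everything far from the orbit of $o$.

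\begin{lem}\label{lem:deep}
Let $v_n\in\C$ satisfy $d_\Omega(v_n,\Gamma o)\to\infty$. After passing to a subsequence and translating each $v_n$ by an element of $\Gamma$, there is a parabolic point $p$ with $e_p(v_n)\to0$.
\end{lem}

\begin{proof}
For a vector $v$ over $\Omega$, the quantity $o^*(\gamma v)$ is at least a constant times $\|\gamma\|$, so it attains its minimum on $\Gamma$. After translating, we may therefore assume that the vectors $v_n$ in our chart satisfy
\begin{equation}\label{eq:min}
o^*(\gamma v_n)\ge1\quad\text{for all }\gamma\in\Gamma .
\end{equation}
For any sequence $\gamma_n$, the points $\gamma_n^{-1}v_n$ accumulate only in $\di\C$. Pass to a subsequence with $v_n\to v\in F_z$.

We observe the following. Suppose that vectors $v_n'\in\overline\C$ in the chart satisfy \eqref{eq:min}, that $\gamma_n^{-1}\to z_-\in Z$, and that $\gamma_n^{-1}v_n'$ converges projectively to a point of $F_w$. Then $w=z_-$. Indeed, write $\gamma_n^{-1}v_n'=\lambda_nu_n$ with $u_n$ in the chart, so that $\lambda_n\ge1$. If $w\ne z_-$, then \eqref{eq:nonvanishing} gives $\|v_n'\|\ge\|\gamma_nu_n\|\to\infty$, which is absurd.

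Suppose that $z$ is conical. Choose $\gamma_n$ such that $\gamma_n^{-1}z$ and $\gamma_n^{-1}$ have different limits. The observation, applied to the constant sequence $v$, gives a contradiction. So $z=p$ is parabolic.

It remains to show that $\dist(\gamma_n^{-1}v_n,F_{\gamma_n^{-1}p})\to0$ for every sequence $\gamma_n$. We may pass to subsequences freely. Write $\gamma_n=h_ng_n$, where $h_n\in\Gamma_p$ and $g_n$ stays in a compact subset of $\Gbar-\{p\}$. We may assume that $h_n^{-1}v_n$ converges to a point $u$. Then $u\in F_p$: this is clear if $h_n$ is constant, and otherwise it follows from the observation, since $h_n^{-1}\to p$.

Either $g_n$ is constant, or $g_n^{-1}$ defines a limit whose source is different from $p$. In both cases, using \eqref{eq:nonvanishing} in the second, the points $g_n^{-1}(h_n^{-1}v_n)$ and $g_n^{-1}u$ have the same limit. Since $g_n^{-1}u\in F_{\gamma_n^{-1}p}$, this proves the lemma.
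\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}(2)]
Let $v$ be an ideal point of $B_p$, and suppose that $v\in F_z$ with $z\ne p$. Translate $z$ and $p$ so that they are more than $\delta$ apart. Then $e_p(v)\le\eps$ contradicts \eqref{eq:apart}. Hence $\di B_p=F_p\cap\partial\Omega$. This gives (G2), and shows that $\Stab(B_p)=\Gamma_p$. It also gives (G3), because $X_z$ is a point for conical $z$. Collapsing the sets $\di B_p$ leaves one point for each point of $Z$.

Suppose that local finiteness fails. Then there are distinct parabolic points $g_np$, with $p\in\Pi$, and points $v_n\in B_{g_np}$ lying in a compact subset of $\Omega$. We may assume $d(g_n^{-1},p)>\delta$, and $g_n^{-1}\to w\in Z$. By (H1), an accumulation point of $g_n^{-1}v_n$ lies in the same open face as a point of $X_w$, so it belongs to $F_w\cap\partial\Omega$. It also lies within distance $\eps$ of $F_p$. This contradicts \eqref{eq:apart}.

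Finally, suppose that (G1) fails. Then there are points $v_n\in\C$ with $d_\Omega(v_n,\Gamma o)\to\infty$, each of which lies either in no cusp or in the frontier of a cusp. By Lemma~\ref{lem:deep}, we may assume that $e_p(v_n)\to0$. The function $e_p$ is Lipschitz for $d_\Omega$, so $v_n$ eventually lies in the interior of $B_p$ in $\C$. Therefore $v_n\in B_{p_n}$ for some $p_n\ne p$.

Choose $\gamma_n$ with $d(\gamma_n^{-1}p,\gamma_n^{-1}p_n)>\delta$. Along a subsequence, these two points converge to points $z$ and $z'$ of $Z$, and $\gamma_n^{-1}v_n$ converges to an ideal point. That point lies in $F_z$, and within distance $\eps$ of $F_{z'}$. This again contradicts \eqref{eq:apart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Theorem~\ref{thm:criterion} twice, first to $\tau$ and then to the standard representation of the target of $\tau$. This shows that $\rho$ and $\tau\circ\rho$ are each EGF exactly when $\tau\circ\rho$ is separated. For the second assertion, take $\tau$ to be the second Cartan power of an irreducible adapted representation. It preserves a properly convex domain, so Theorem~\ref{thm:char} applies.
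\end{proof}

\begin{thebibliography}{FTWZ26}

\bibitem[Ben04]{Ben} Y.~Benoist, \emph{Convexes divisibles I}, in Algebraic groups and arithmetic, Tata Inst. Fund. Res., 2004, 339--374.

\bibitem[BM26]{BM} P.-L.~Blayac and L.~Marquis, \emph{On 4-dimensional convex projective domains invariant by a lattice of $\mathrm{SL}_2(\R)$}, arXiv:2607.07150.

\bibitem[Bow12]{Bow} B.~H.~Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012), 1250016.

\bibitem[BV23]{BV} P.-L.~Blayac and G.~Viaggi, \emph{Divisible convex sets with properly embedded cones}, arXiv:2302.07177.

\bibitem[CT20]{CT} D.~Cooper and S.~Tillmann, \emph{The space of properly-convex structures}, preprint, 2020.

\bibitem[DGK24]{DGK} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Convex cocompact actions in real projective geometry}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024), 1753--1843.

\bibitem[FTWZ26]{FTWZ} X.~Flamm, N.~Tholozan, T.~Wang and T.~Zhang, \emph{Positive representations over real closed fields}, arXiv:2601.05102.

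\bibitem[Ger12]{Ger} V.~Gerasimov, \emph{Floyd maps for relatively hyperbolic groups}, Geom. Funct. Anal. 22 (2012), 1361--1399.

\bibitem[GGKW17]{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017), 485--584.

\bibitem[GM87]{GM} W.~Goldman and J.~Millson, \emph{Local rigidity of discrete groups acting on complex hyperbolic space}, Invent. Math. 88 (1987), 495--520.

\bibitem[IZ22]{IZ} M.~Islam and A.~Zimmer, \emph{The structure of relatively hyperbolic groups in convex real projective geometry}, arXiv:2203.16596.

\bibitem[Kar03]{Kar} A.~Karlsson, \emph{Free subgroups of groups with nontrivial Floyd boundary}, Comm. Algebra 31 (2003), 5361--5376.

\bibitem[KK05]{KK} M.~Kapovich and B.~Kleiner, \emph{Coarse Alexander duality and duality groups}, J. Differential Geom. 69 (2005), 279--352.

\bibitem[Wei22]{W1} T.~Weisman, \emph{An extended definition of Anosov representation for relatively hyperbolic groups}, arXiv:2205.07183.

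\bibitem[Wei23a]{W3} T.~Weisman, \emph{Dynamical properties of convex cocompact actions in projective space}, J. Topol. 16 (2023), 990--1047.

\bibitem[Wei23b]{W2} T.~Weisman, \emph{Examples of extended geometrically finite representations}, arXiv:2311.18653.

\bibitem[WYZ26]{WYZ} T.~Wang, Z.~Yao and T.~Zhang, \emph{Geometric finiteness in paracomplex hyperbolic spaces}, arXiv:2609.07628.

\bibitem[Yam04]{Yam} A.~Yaman, \emph{A topological characterisation of relatively hyperbolic groups}, J. Reine Angew. Math. 566 (2004), 41--89.

\bibitem[Zim21]{Zim} A.~Zimmer, \emph{Projective Anosov representations, convex cocompact actions, and rigidity}, J. Differential Geom. 119 (2021), 513--586.

\end{thebibliography}

\end{document}
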